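\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
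\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{On Frobenius fixed points in the absolute de\thinspace Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We prove the Bloch-Kato-Gabber theorem, \'etale locally, for every $F$-finite noetherian $\ZZ_{(p)}$-scheme: along the special fiber, Milnor $K$-theory modulo $p^r$ is the Frobenius-fixed part of the absolute de\thinspace Rham-Witt complex modulo $p^r$. The scheme may be singular or non-reduced, and of equal or mixed characteristic. The proof rests on a prismatic description of this complex which holds for all rings. For regular rings of mixed characteristic, the description becomes a Cartier isomorphism with absolute prismatic cohomology. We also show that the $K$-groups modulo $p^r$ of a strictly henselian $F$-finite noetherian local ring embed in $\TR$, and we remove the hypothesis on roots of unity from the theorem of Geisser and Hesselholt on $p$-adic vanishing cycles, as they expected to be possible.
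\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime. To each $\ZZ_{(p)}$-algebra $A$, Hesselholt and Madsen \cite{HM04} attach a tower of differential graded rings $W_n\Omega^\bullet_A$, the absolute de\thinspace Rham-Witt complex. For smooth algebras over a perfect field of characteristic $p$, much of its usefulness comes from two theorems. One identifies $W_n\Omega^q_A$ with the $q$-th crystalline cohomology group of $A$ over $W_n$ \cite{IR83}. The other, due to Bloch, Gabber and Kato \cite{BK86}, identifies the fixed points of Frobenius with Milnor $K$-theory modulo a power of $p$. In this paper we prove the first for all regular rings of mixed characteristic, with prismatic cohomology in place of crystalline cohomology. We prove the second for all $F$-finite noetherian schemes, however singular.

As Davis stresses in \cite{Dav17}, the hard problem in mixed characteristic is to show that a given de\thinspace Rham-Witt form is not zero. He solves it for $W(k)$ by constructing an explicit Witt complex, and he asks whether the absolute complex plays a role in extensions of the work of Bhatt, Morrow and Scholze \cite{BMS1}. Davis and Patchkoria \cite{DP20} go on to treat perfectoid rings. The injectivity in our main theorem is a non-vanishing statement of this kind, for rings whose de\thinspace Rham-Witt complex one cannot hope to write down.

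\begin{maintheorem}\label{thmA}
Let $X$ be a noetherian $F$-finite $\ZZ_{(p)}$-scheme, and let $i\colon Y=X\otimes\FF_p\to X$ be the inclusion. For all $q\geq 0$ and $r\geq 1$, the sequence of pro-sheaves on $Y_{\text{\'et}}$
\[
0\to i^*\mathcal K^M_q/p^r \xrightarrow{\ \dlog\ } i^*W_\cdot\Omega^q_X/p^r\xrightarrow{\ 1-F\ } i^*W_\cdot\Omega^q_X/p^r\to 0
\]
is exact. In particular, if $B$ is a strictly henselian noetherian $F$-finite local ring of residue characteristic $p$, then $\dlog\colon K^M_q(B)/p^r\to W_n\Omega^q_B/p^r$ is injective for $n\gg0$, and
\[
K^M_q(B)/p^r\cong\Big(\varprojlim_n W_n\Omega^q_B/p^r\Big)^{F=1}.
\]
\end{maintheorem}

To our knowledge this is new even for singular $\FF_p$-algebras. The closest earlier results are the following. Morrow \cite{Mor19} showed that on any $\FF_p$-scheme the Frobenius-fixed forms are locally logarithmic. L\"uders and Morrow \cite[Theorem~0.3]{LM23} determined the relations among logarithmic forms for Cartier smooth rings, and for the pro-rings $\{A/I^s\}_s$ with $A$ regular. In mixed characteristic, Geisser and Hesselholt \cite{GH06} treated smooth schemes over a discrete valuation ring containing $\mu_{p^r}$, with logarithmic poles. The noetherian hypothesis cannot be dropped; see Example~\ref{counterexample}.

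The proof has two main ingredients. The first is a comparison with prismatic cohomology. Write $T_n(q)(A)[2q]$ for the $q$-th graded piece of the motivic filtration on $\TR^n(A)$. It is built from the Nygaard filtration by the explicit formula \eqref{T def}. Write $\Prism_A\{q\}/I_n$ for the cohomology of the absolute prismatic site of $A$ with coefficients in $\mathcal O\{q\}/I_n$, where $I_n=I\phi(I)\cdots\phi^{n-1}(I)$.

\begin{maintheorem}\label{thmB}
Let $n,r\geq1$ and $q\geq 0$.
\begin{enumerate}
\item For every $\ZZ_{(p)}$-algebra $A$ there is a natural isomorphism
\[
W_n\Omega^q_A/p^r\cong H^q\big(T_n(q)(A);\ZZ/p^r\big),
\]
compatible with products, restriction and Frobenius.
\item If $A$ is $p$-torsion free and regular noetherian, or more generally $p$-torsion free and $F$-smooth, there is a natural isomorphism
\[
W_n\Omega^q_A/p^r\cong H^q\big(\Prism_A\{q\}/I_n;\ZZ/p^r\big).
\]
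It is multiplicative, and it carries $F$ to the map induced by $I_{n+1}\subseteq I_n$.
\end{enumerate}
\end{maintheorem}

For the \emph{relative} complex of Langer and Zink, on smooth algebras over a perfectoid base, the analogue of (2) is due to Bhatt, Morrow and Scholze \cite{BMS1} and to Molokov \cite{Mol20}. The complexes $T_n(q)$ were studied by Andriopoulos \cite{And24}, who raises the problem of relating them to the absolute de\thinspace Rham-Witt complex. For polynomial rings, he also states a form of the truncation result in Proposition~\ref{truncation}.

The second ingredient is Proposition~\ref{surjectivity}, which says that $1-F$ is \'etale locally surjective on any tower of finite modules over the Witt vectors of a noetherian $F$-finite ring. No Mittag-Leffler condition is assumed. This is what replaces regularity in Theorem~\ref{thmA}, and it applies equally well to algebraic $K$-theory.

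\begin{maintheorem}\label{thmC}
Let $B$ be a strictly henselian noetherian $F$-finite local ring of residue characteristic $p$. For all $j\geq0$ and $r\geq 1$, the cyclotomic trace gives an exact sequence of pro-abelian groups
\[
0\to K_j(B;\ZZ/p^r)\to \TR^\cdot_j(B;\ZZ/p^r)\xrightarrow{\ 1-F\ }\TR^\cdot_j(B;\ZZ/p^r)\to0 .
\]
\end{maintheorem}

Geisser and Hesselholt proved the next statement when $\mu_{p^r}\subset K$, and they expected it to hold without that hypothesis \cite[Theorem~A and the paragraph after it]{GH06}.

\begin{maintheorem}\label{thmD}
Let $\mathcal O_K$ be a henselian discrete valuation ring with fraction field $K$ of characteristic $0$ and perfect residue field of characteristic $p$. Let $X$ be a smooth $\mathcal O_K$-scheme of finite type. Let $i$ and $j$ be the inclusions of the special and generic fibers, and let $M_X$ be the log structure given by the special fiber. For all $q\geq0$ and $r\geq1$ there is a natural exact sequence of \'etale pro-sheaves
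\[
0\to i^*R^qj_*\mu_{p^r}^{\otimes q}\to i^*W_\cdot\Omega^q_{(X,M_X)}/p^r\xrightarrow{\ 1-F\ }i^*W_\cdot\Omega^q_{(X,M_X)}/p^r\to0 .
\]
\end{maintheorem}

Theorem~\ref{thmB} is proved in Sections~\ref{Witt section} and~\ref{regular section}, Theorems~\ref{thmA} and~\ref{thmC} in Section~\ref{K section}, and Theorem~\ref{thmD} in Section~\ref{log section}. We do not treat $p=2$, nor the Galois descent statement by which Geisser and Hesselholt refine their expectation.

Several of our methods are borrowed. The use of left Kan extension from polynomial rings follows \cite{AMMN22,LM23}. The contraction argument in Proposition~\ref{pro-constant} is modeled on those in \cite{AMMN22}. The noetherian induction in Lemma~\ref{stable submodule} is in the spirit of the Hartshorne-Speiser-Lyubeznik theorem on Frobenius modules \cite{Lyu97}. The passage from syntomic cohomology to symbols is a theorem of L\"uders and Morrow.

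\subsection*{Notation}
Rings are commutative $\ZZ_{(p)}$-algebras, and $p>2$. A \emph{polynomial ring} is a finitely generated polynomial $\ZZ_{(p)}$-algebra. A ring $A$ is \emph{$F$-finite} if $A/p$ is finite over its subring of $p$-th powers. The letter $R$ always denotes restriction, and $1-F$ is the map of pro-objects given by $R-F$ from level $n+1$ to level $n$. The symbol $M/m$ means a cokernel if $M$ is an abelian group and a cone if $M$ is a complex. We write $H^j(C;\ZZ/p^r)$ for $H^j(C/p^r)$. The spectra $\THH,\TR^n,\TC^-,\TP,\TC$ are $p$-completed, and $\TR^n_q(A;p)$ denotes the homotopy group before completion. The circle group is $\TT$.

\section{Background on Witt complexes and prismatic cohomology}

This section collects the results from the literature on which we depend.

A \emph{Witt complex} over $A$ is a tower of commutative differential graded rings $E^\bullet_n$, with transition maps $R$, equipped with ring maps $\lambda\colon W_n(A)\to E^0_n$, ring maps $F\colon E^\bullet_{n+1}\to E^\bullet_n$, and additive maps $V\colon E^\bullet_n\to E^\bullet_{n+1}$. The maps $R,F,V$ commute with $\lambda$, the map $R$ commutes with $F$ and $V$, and
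\begin{equation}\label{Witt relations}
V(F(x)y)=xV(y),\qquad FV=p,\qquad FdV=d,\qquad Fd[a]=[a]^{p-1}d[a].
\end{equation}
The initial Witt complex is $W_\cdot\Omega^\bullet_A$. It is a quotient of $\Omega^\bullet_{W_\cdot(A)}$, and $W_1\Omega^\bullet_A=\Omega^\bullet_A$. The groups $\TR^n_q(A;p)$ also form a Witt complex \cite{Hes96,HM04}.

\begin{theorem}[{\cite[Theorems~B and~C, Example~1.2.4]{HM04}, \cite{Hes04}}]\label{HM}
\leavevmode
\begin{enumerate}
\item Let $E^q_n(A)$ be either $W_n\Omega^q_A$ or $\TR^n_q(A;p)$. Every element of $E^q_n(A[t])$ is uniquely a finite sum of terms
\[
a[t]^j\ \ (j\geq0),\qquad b[t]^{j-1}d[t]\ \ (j\geq1),\qquad V^s(a[t]^j),\qquad dV^s(b[t]^j).
\]
In the last two terms $0<s<n$ and $j\geq1$ is prime to $p$. The coefficients are $a\in E^q_{n-s}(A)$ and $b\in E^{q-1}_{n-s}(A)$, with $s=0$ in the first two terms.
\item The map $W_n\Omega^q_{\ZZ_{(p)}}\to\TR^n_q(\ZZ_{(p)};p)$ is bijective for $q\leq1$. Its source is zero for $q\geq2$.
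\end{enumerate}
\end{theorem}

\begin{corollary}\label{injective}
For a polynomial ring $P$, the map $(W_n\Omega^q_P)^\wedge_p\to\pi_q\TR^n(P)$ is injective, and it is bijective for $q\leq1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{HM}, the map $W_n\Omega^q_P\to\TR^n_q(P;p)$ is a direct sum of copies of the maps in (2), of levels at most $n$ and degrees at most $q$. So it is split injective, and it is bijective for $q\leq 1$. The groups $\TR^m_j(\ZZ_{(p)};p)$ are finitely generated $\ZZ_{(p)}$-modules. Hence each $\TR^n_q(P;p)$ has bounded $p$-power torsion, and $\pi_q\TR^n(P)$ is its $p$-adic completion.
\end{proof}

\begin{lemma}\label{sifted}
The functor $A\mapsto W_n\Omega^q_A$ commutes with filtered colimits and reflexive coequalizers.
\end{lemma}

\begin{proof}
Pairs consisting of a ring and a Witt complex over it are the models of a many-sorted algebraic theory. Sifted colimits of such models are computed on the underlying sets. The functor $A\mapsto(A,W_\cdot\Omega^\bullet_A)$ is a left adjoint, so it preserves colimits.
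\end{proof}

We next recall what we need from \cite{BMS2} and \cite[Theorem~13.1]{BS22}. Let $\cQ$ be the category of $p$-torsion-free quasiregular semiperfectoid rings. For $S\in\cQ$, the spectra $\THH(S)$, $\TC^-(S)$ and $\TP(S)$ are even. The ring $D=\pi_0\TP(S)$ is the completion of the initial prism $(\Prism_S,I)$ for its Nygaard filtration $D^{\geq i}$, and
\[
\pi_{2q}\TP(S)=D\{q\},\qquad \pi_{2q}\TC^-(S)=D^{\geq q}\{q\},\qquad \pi_{2q}\THH(S)=D^{\geq q}/D^{\geq q+1}=:N^q .
\]
The groups $N^q$ are $p$-torsion free, and $N^0=S$. The map $\can\colon\TC^-\to\TP$ induces the inclusion. The map $\varphi\colon\TC^-\to\TP$ induces the divided Frobenius, which is semilinear for the Frobenius $\phi$ of $D$ and carries $D^{\geq q+j}\{q\}$ into $I^jD\{q\}$. The ideal $I_n=I\phi(I)\cdots\phi^{n-1}(I)$ is invertible, its image in $N^0$ is $p^nS$, and we put $I_0=D$. For $n\geq0$ we have
\begin{equation}\label{I estimate}
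\phi^n(I)\subseteq pD+D^{\geq p^n}.
\end{equation}
The syntomic complex is $\ZZ_p(q)=[D^{\geq q}\{q\}\xrightarrow{1-\varphi}D\{q\}]$, in degrees $0$ and $1$.

A functor $G$ from $\cQ$ to spectra or complexes extends to $p$-torsion-free $p$-quasisyntomic rings by the formula $G(A)=\lim_{A\to S}G(S)$. We call this \emph{descent}. It recovers the usual values of $\THH$ and $\TR^n$ \cite[Sections~3 and~4]{BMS2}. The functors $N^q$ and $\ZZ_p(q)$ obtained by descent are, up to $p$-completion, left Kan extended from polynomial rings \cite[Section~5]{AMMN22}. This defines them on all rings.

\begin{proposition}[{\cite[Remark~5.5.8]{BL22}}]\label{Nygaard}
The complex $N^q(A)$ has a natural finite filtration by $A$-modules. Its graded pieces are the $p$-completions of $\bigwedge^qL_{A/\ZZ}[-q]$ and of $\big(\bigwedge^jL_{A/\ZZ}/(q-j)\big)[-j-1]$ for $0\leq j\leq q-2$.
\end{proposition}

In particular $N^q(A)$ lies in degrees at most $q$, and $H^q(N^q(P))\cong(\Omega^q_P)^\wedge_p$ for a polynomial ring $P$.

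\begin{theorem}[{\cite[Theorem~0.4]{LM23}}]\label{LM}
Let $B$ be a $p$-complete local ring with infinite residue field. Products of the classes of units in $H^1(\ZZ_p(1)(B))$ give an isomorphism $K^M_q(B)/p^r\cong H^q(\ZZ_p(q)(B);\ZZ/p^r)$.
\end{theorem}

The same then holds if $B$ is a noetherian henselian local ring with infinite residue field of characteristic $p$. Indeed, neither side changes under $p$-completion. For the left side, this is because $1+p^{r+1}B$ consists of $p^r$-th powers, so that $K^M_q(B)/p^r=K^M_q(B/p^{r+1})/p^r$.

\section{Results on the motivic filtration of $\TR^n$}

In this section we define the complexes $T_n(q)$ and establish their finiteness properties. For $S\in\cQ$, put $X_n=\THH(S)^{hC_{p^{n-1}}}$ and $Y_n=\THH(S)^{tC_{p^n}}$. By \cite[Corollary~II.4.7 and the proof of Theorem~II.4.10]{NS18}, the ring spectrum $\TR^n(S)$ is the limit of the diagram
\[
Z^n\colon\qquad X_n\xrightarrow{\can}Y_{n-1}\xleftarrow{\ \varphi\ }X_{n-1}\xrightarrow{\can}\cdots\xrightarrow{\can}Y_1\xleftarrow{\ \varphi\ }X_1 .
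\]
The map $R$ forgets the first two terms. The map $F$ forgets the last two terms and applies the natural maps $f\colon X_{i+1}\to X_i$ and $f\colon Y_{i+1}\to Y_i$ to the others.

If $t$ is a complex orientation, then $X_n=\TC^-/[p^{n-1}](t)$ and $Y_n=\TP/[p^n](t)$. The element $[p^n](t)/t$ generates $I_n$. For $n=1$ this is in \cite[Section~6]{BMS2}. The general case follows because $\varphi$ carries $[p^j](t)$ to a unit multiple of $[p^{j+1}](t)$, by the equivalence $Y_1^{hC_{p^j}}\simeq Y_{j+1}$. Thus $X_n$ and $Y_n$ are even, and
\begin{equation}\label{XY}
\pi_{2q}X_n=D^{\geq q}\{q\}/I_{n-1}D^{\geq q+1}\{q\},\qquad \pi_{2q}Y_n=D\{q\}/I_nD\{q\}.
\end{equation}
In these terms the maps $f$ are the projections.

Define $\Fil^q\TR^n(S)=\lim\tau_{\geq2q}Z^n$. This is a complete multiplicative filtration. We have $\Fil^0=\TR^n(S)$, because $\TR^n(S)$ is connective. The $q$-th graded piece is $T_n(q)[2q]$, where
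\begin{equation}\label{T def}
T_n(q)=\Big[\bigoplus_{i=1}^n\pi_{2q}X_i\xrightarrow{\ \partial\ }\bigoplus_{i=1}^{n-1}\pi_{2q}Y_i\Big],\qquad \partial(x)_i=\can(x_{i+1})-\varphi(x_i),
\end{equation}
in degrees $0$ and $1$. It is a complex of modules over $\pi_0\TR^n(S)=W_n(S)$, and $T_1(q)=N^q$. The maps $R$ and $F$ are semilinear chain maps.

\begin{lemma}\label{orbits}
Let $O_n(q)=[\pi_{2q}X_{n+1}\to\pi_{2q}Y_n]$ be the kernel of the termwise surjection $R\colon T_{n+1}(q)\to T_n(q)$. As graded modules over $\pi_{2*}X_{n+1}$, we have $H^0(O_n(*))=N^*$, and $H^1(O_n(*))$ has an increasing exhaustive filtration with successive quotients
\[
N^{*-1}/p^n,\quad N^{*-2}/p^n,\quad\ldots.
\]
The ring acts on $N^*$ and on these quotients through $f^n\colon\pi_{2*}X_{n+1}\to\pi_{2*}X_1=N^*$.
\end{lemma}

\begin{proof}
The fiber of $X_{n+1}\to Y_n$ is $\THH(S)_{hC_{p^n}}$, so the two cohomology groups of $O_n(q)$ are its homotopy groups in degrees $2q$ and $2q-1$. Consider the homotopy orbit spectral sequence, which is a module over the homotopy fixed point spectral sequence. Its term $E^2_{s,2i}$ is $N^i$ for $s=0$, is $N^i/p^n$ for $s$ odd, and is zero otherwise. A non-zero differential would map a torsion group to the torsion-free column $s=0$. So there are none.
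\end{proof}

We define $\Fil^q\TR^n$ and $T_n(q)$ on polynomial rings by descent, and on all rings by $p$-completed left Kan extension. Since $\TR^n$ commutes with sifted colimits up to $p$-completion, we obtain a filtration of $\TR^n(A)$ for every $A$.

\begin{proposition}\label{T properties}
Let $A$ be a ring, and put $M_n(A)=H^j(T_n(q)(A);\ZZ/p^r)$ for fixed $j,q,r$.
\begin{enumerate}
\item The complex $T_n(q)(A)$ has a natural finite filtration by $W_n(A)$-modules, with graded pieces $N^q(A)$ and $(N^i(A)/p^k)[-1]$ for $i<q$ and $k<n$. The ring $W_n(A)$ acts on each piece through a ghost map $W_n(A)\to A$.
\item If $A$ is $p$-torsion free and $p$-quasisyntomic, then $T_n(q)(A)$ is computed by descent.
\item The complex $T_n(q)(A)$ lies in degrees at most $q$. The spectrum $\Fil^q\TR^n(A)$ is $q$-connective, and $\pi_q\Fil^q\TR^n(A)=H^q(T_n(q)(A))$.
\item If $A$ is noetherian and $F$-finite, then $M_n(A)$ is a finite module over the noetherian ring $W_n(A)$.
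\item If $A'$ is a filtered colimit of \'etale $A$-algebras, then $M_n(A')=W_n(A')\otimes_{W_n(A)}M_n(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{orbits} gives the filtration in (1) on $\cQ$. It passes to all rings by descent and left Kan extension. Part (2) follows, because it holds for each $N^i$.

The first claim of (3) follows from (1) and Proposition~\ref{Nygaard}. Thus $\gr^i\TR^n(A)$ is $i$-connective. For polynomial rings the filtration is complete, since descent commutes with limits. Hence $\Fil^q$ is $q$-connective, and this property survives left Kan extension. The last claim follows because $\Fil^{q+1}$ is $(q+1)$-connective.

For $A$ noetherian and $F$-finite, the ring $W_n(A)$ is noetherian, the ghost maps are finite, and the groups $H^*(\bigwedge^iL_{A/\ZZ};\ZZ/p^r)$ are finite $A$-modules \cite[Sections~2 and~3]{DM17}. So (4) follows from (1) and Proposition~\ref{Nygaard}.

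If $A\to A'$ is \'etale, then so is $W_n(A)\to W_n(A')$, and its base change along each ghost map is $A\to A'$ \cite{Bor11}. So (5) also follows from (1) and Proposition~\ref{Nygaard}.
\end{proof}

\section{A Witt complex built from the motivic filtration}\label{Witt section}

Let $P$ be a polynomial ring, and put
\[
E^q_n=H^q(T_n(q)(P))=\pi_q\Fil^q\TR^n(P).
\]
We show that these groups form a Witt complex, and then that they are the completed de\thinspace Rham-Witt groups. The point requiring care is that Connes' operator $d$ raises the filtration.

\begin{proposition}\label{E is Witt}
The groups $E^q_n$ form a Witt complex over $P$. The maps $E^q_n\to\pi_q\TR^n(P)$ form a map of Witt complexes, and they are bijective for $q\leq1$.
\end{proposition}

\begin{proof}
The complex $T_n(0)(P)$ is concentrated in degree zero by Proposition~\ref{T properties}(1). This gives the bijectivity for $q\leq1$.

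We first put $F$, $V$ and $d$ on the diagrams $Z^n$. For a genuine $\TT$-spectrum $\mathsf T$, let $L_j\mathsf T$ be the localization whose $C_{p^k}$-fixed points are $(\Phi^{C_{p^j}}\mathsf T)^{hC_{p^{k-j}}}$ for $k\geq j$ and are zero for $k<j$. Take $\mathsf T=\THH(S)$. Then $Z^n$, extended by zeros, is obtained by taking $C_{p^{n-1}}$-fixed points in the diagram of genuine $\TT$-ring spectra
\[
L_0\mathsf T\to L_1L_0\mathsf T\leftarrow L_1\mathsf T\to L_2L_1\mathsf T\leftarrow L_2\mathsf T\to\cdots.
\]
So we have maps of diagrams
\[
F\colon Z^{n+1}\to Z^n,\qquad V\colon Z^n\to Z^{n+1},\qquad d\colon\Sigma Z^n\to Z^n,
\]
and a product. They are natural in $S$, and they induce the usual operators on $\TR^n(S)$. After the first two terms of each diagram are discarded, the cyclotomic structure identifies them with the operators one level lower.

The Leibniz rule, the identity $dd=0$, and the first three identities in \eqref{Witt relations} hold for these operators up to homotopies that are natural in $S$ and in the position in the diagram. Indeed, the operators are induced by stable maps between the orbits $(\TT/C_{p^k})_+$ and their smash products. The proofs in \cite[Section~1]{Hes96} and \cite[Section~2]{HM04} apply to all genuine $\TT$-spectra and pairings, so each identity is an equality between such stable maps. The correction terms involving the Hopf map vanish because $p$ is odd.

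Now work in the category of spectrum-valued functors of $S\in\cQ$ and of the position in the diagram. Let $Z$ be an even object and let $W$ be a $2k$-connective object. Then $[W,\tau_{\geq2k}Z]=[W,Z]$. Moreover the map
\begin{equation}\label{lifting}
[W,\tau_{\geq2k+2}Z]\to[W,Z]
\end{equation}
is injective, because $\Sigma^{-1}\tau_{\leq2k}Z$ is $(2k-1)$-truncated. If $W$ is $(2k+1)$-connective, then \eqref{lifting} is bijective, because $\tau_{\geq2k+2}Z=\tau_{\geq2k+1}Z$.

It follows that $F$, $V$ and the product lift uniquely to the covers $\tau_{\geq2q}Z^n$, and that $d$ lifts uniquely to a map $\Sigma\tau_{\geq2q}Z^n\to\tau_{\geq2q+2}Z^n$. The identities above lift as well. For those involving $d$ at most once, this is the uniqueness of lifts. For $dd=0$, it is the injectivity of \eqref{lifting} with $W=\Sigma^2\tau_{\geq2q}Z^n$ and $k=q+1$.

Take limits and descend to $P$. We obtain operators on $E^\bullet_\cdot$ which satisfy these identities, commute with $R$, and are compatible with the operators on $\pi_*\TR^\cdot(P)$. The remaining axioms concern $\lambda$ and the last identity in \eqref{Witt relations}. They involve only degrees $0$ and $1$, so they are inherited from $\TR$.
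\end{proof}

\begin{theorem}\label{polynomial comparison}
The canonical map $(W_n\Omega^q_P)^\wedge_p\to E^q_n$ is an isomorphism.
\end{theorem}

\begin{proof}
By Corollary~\ref{injective} and Proposition~\ref{E is Witt}, the map is injective, and it is bijective for $q\leq1$. We prove surjectivity by induction on $n$.

For $n=1$, the source and target are finite free $P^\wedge_p$-modules of the same rank, by Proposition~\ref{Nygaard}. The map from $\THH$ to ordinary Hochschild homology provides a linear left inverse, by the Hochschild-Kostant-Rosenberg theorem. So our map is bijective.

Assume the result at level $n$. Put $M^q=H^q(O_n(q)(P))$. We have exact sequences
\[
M^q\to E^q_{n+1}\xrightarrow{\ R\ }E^q_n\to0,
\]
and $M^\bullet$ is a graded $E^\bullet_{n+1}$-module. Let $C^q$ be the functor $S\mapsto H^1(O_n(q)(S))$ on $\cQ$. Since $N^i(P)$ lies in degrees at most $i$, Lemma~\ref{orbits} gives an exact sequence and a surjection
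\[
E^q_1\to M^q\to H^{q-1}(C^q(P))\to0,\qquad E^{q-1}_1/p^n\twoheadrightarrow H^{q-1}(C^q(P)).
\]
These are maps of graded $E^\bullet_{n+1}$-modules, where the action on $E^\bullet_1=(\Omega^\bullet_P)^\wedge_p$ is through $F^n$.

Let $x_1,\ldots,x_d$ be the variables of $P$, and put $\xi_i=dV^n(x_i)\in W_{n+1}\Omega^1_P$. Then $F^n(\xi_i)=dx_i$. Every element of $E^q_1$ is a finite sum of elements of $E^0_1$ multiplied by monomials in the $dx_i$. Therefore every element of $M^q$ is a finite sum of elements of $M^0$ and $M^1$ multiplied by monomials in the $\xi_i$.

The image of $(W_{n+1}\Omega^\bullet_P)^\wedge_p$ in $E^\bullet_{n+1}$ is a subring containing $E^0_{n+1}$ and $E^1_{n+1}$. So it contains the image of $M^\bullet$. It also surjects onto $E^\bullet_n$, by induction. Hence it is all of $E^\bullet_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
For polynomial rings, reduce Theorem~\ref{polynomial comparison} modulo $p^r$ and use that $T_n(q)$ lies in degrees at most $q$. Both sides commute with filtered colimits, so the result holds for free algebras on any set. For general $A$, choose a simplicial resolution $P_\bullet$ by free algebras. Each side is the coequalizer of its values on $P_1\rightrightarrows P_0$. For the left side this is Lemma~\ref{sifted}. For the right side it holds because we are taking the top cohomology group of a left Kan extension.
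\end{proof}

By naturality, for every $A$ the resulting map $W_n\Omega^q_A\to H^q(T_n(q)(A))\to\pi_q\TR^n(A)$ is the canonical one.

\section{Applications to regular rings}\label{regular section}

Following Bhatt and Mathew \cite{BM23}, a $p$-quasisyntomic ring $A$ is \emph{$F$-smooth} if two conditions hold for every $i$. First, the fiber of the divided Frobenius $N^i(A)\to\Prism_A\{i\}/I$ has $p$-complete Tor-amplitude in degrees at least $i+2$. Second, $\Prism_A\{i\}$ is complete for the Nygaard filtration. They prove that regular noetherian rings and perfectoid rings are $F$-smooth \cite[Section~4]{BM23}.

Let $A$ be $p$-torsion free and $F$-smooth. The Breuil-Kisin twist satisfies $\phi^*\mathcal O\{1\}\cong I^{-1}\mathcal O\{1\}$. Modulo $p$ this gives $I\cong\mathcal O\{1-p\}$, and hence $I_n\{q\}\cong\mathcal O\{q+1-p^n\}$. So the cohomology of $I_n\{q\}$ is Nygaard complete as well. By \eqref{XY}, it follows that $\Prism_A\{q\}/I_n$ is obtained from $\pi_{2q}Y_n$ by descent. The ring map $\TR^n\to X_n\xrightarrow{\varphi}Y_n$ therefore induces a multiplicative map
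\begin{equation}\label{Cartier map}
T_n(q)(A)\to\Prism_A\{q\}/I_n,
\end{equation}
which carries $F$ to the projection. Theorem~\ref{thmB}(2) follows from Theorem~\ref{thmB}(1) and the next proposition.

\begin{proposition}\label{truncation}
The cone of \eqref{Cartier map}, reduced modulo $p^r$, lies in degrees at least $q+1$.
\end{proposition}

\begin{proof}
We may assume $r=1$. Call a functor on $\cQ$ \emph{$k$-good} if its descent to $A$, reduced modulo $p$, lies in degrees at least $k$. This property is stable under extensions and limits. By hypothesis, the cone $G^i$ of $N^i\to D\{i\}/I$ is $(i+1)$-good.

For $m,j\geq0$, consider the maps
\[
\varphi\colon I_mD^{\geq q+j}\{q\}\to\phi(I_m)I^jD\{q\}.
\]
As $j$ varies, they form a map of complete filtered objects. The line bundle $I_m\otimes_DN^0=p^mS$ is canonically trivial, so the cone of the map on $j$-th graded pieces is $G^{q+j}$. Hence the cone $G_{m,j}$ of the displayed map is $(q+j+1)$-good.

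Since $I_n=\phi(I_{n-1})I$, formula \eqref{XY} shows that the cone of $\varphi\colon\pi_{2q}X_n\to\pi_{2q}Y_n$ is the cone of $G_{n-1,1}\to G_{0,0}$. So it is $(q+1)$-good.

Finally, $T_n(q)$ is the homotopy pullback of $T_{n-1}(q)\to\pi_{2q}Y_{n-1}\leftarrow\pi_{2q}X_n$. So the maps $T_n(q)\to\pi_{2q}X_n$ and $T_{n-1}(q)\to\pi_{2q}Y_{n-1}$ have the same cone. By induction on $n$, the cone of $T_n(q)\to\pi_{2q}Y_n$ is $(q+1)$-good.
\end{proof}

\section{Frobenius on towers of finite modules}

This section is pure commutative algebra and is independent of the previous ones.

\begin{assumption}\label{tower}
The ring $A$ is noetherian and $F$-finite, so that each $W_n(A)$ is noetherian. For each $n$, we are given a finite $W_n(A)$-module $M_n$ killed by $p^r$. We are also given additive maps $R,F\colon M_{n+1}\to M_n$ with $RF=FR$, semilinear over the ring maps $R,F\colon W_{n+1}(A)\to W_n(A)$ respectively.
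\end{assumption}

Put $M_n^{(k)}=R^k(M_{n+k})$. If this descending chain of submodules stabilized, the following lemma would be immediate. The point is that it need not stabilize.

\begin{lemma}\label{stable submodule}
For every $n$ there is a submodule $N\subseteq M_{n+1}$ which contains $M_{n+1}^{(k)}$ for some $k$ and satisfies $F(N)\subseteq R(N)$.
\end{lemma}

\begin{proof}
Since $V(x)V(y)=pV(xy)$, the kernel of $W_n(A)/p\to A/p$ is nilpotent. So we may regard the supports of our modules as closed subsets of the noetherian space $\Spec(A/p)$.

Call a submodule $N\subseteq M_{n+1}$ \emph{large} if it contains $M_{n+1}^{(k)}$ for some $k$. The image $RN$ is a submodule of $M_n$. Write $\langle FN\rangle$ for the submodule generated by $F(N)$, and let $\Sigma(N)$ be the support of $(RN+\langle FN\rangle)/RN$. Choose a large $N$ for which $\Sigma=\Sigma(N)$ is minimal. We must show that $\Sigma$ is empty. Suppose it is not, and let $\eta$ be one of its generic points.

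Choose $a_1,\ldots,a_s\in A$ whose common zero locus in $\Spec(A/p)$ is $\Sigma$. After replacing them by powers, we may assume $[a_i]\langle FN\rangle\subseteq RN$ for all $i$. Put $N_0=\sum_i[a_i]N$. Since $F[a_i]=[a_i]^p$, we have
\[
F(N_0)\subseteq\sum_i[a_i]^p\langle FN\rangle\subseteq\sum_i[a_i]^{p-1}RN\subseteq RN_0 .
\]
The module $N_0$ need not be large, so consider the large modules $N_k=N_0+M^{(k)}_{n+1}$ for $k\geq1$. They satisfy
\[
\langle FN_k\rangle\subseteq RN_0+M_n^{(k)},\qquad RN_k=RN_0+M_n^{(k+1)}.
\]
Hence $\Sigma(N_k)$ is contained in the support of $Q_k/Q_{k+1}$, where $Q_k=(RN_0+M^{(k)}_n)/RN_0$.

Because $N$ is large, for $k\gg0$ the $Q_k$ form a descending chain of submodules of $RN/RN_0$. This finite module is supported in $\Sigma$, so its localization at $\eta$ has finite length. Thus for $k\gg0$ we have $\Sigma(N_k)\subseteq\Sigma\setminus\{\eta\}$. This contradicts the minimality of $\Sigma$.
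\end{proof}

\begin{proposition}\label{surjectivity}
Under Assumption~\ref{tower}, for every $n$ there is an $m\geq n$ with the following property. Let $B$ be the strict henselization of $A$ at any prime containing $p$, and put $M_l(B)=W_l(B)\otimes_{W_l(A)}M_l$. Then
\[
R^{m-n}\big(M_m(B)\big)\subseteq(R-F)\big(M_{n+1}(B)\big).
\]
\end{proposition}

\begin{proof}
Take $N$ and $k$ as in Lemma~\ref{stable submodule}, and put $m=n+k+1$. Let $e_1,\ldots,e_s$ generate $N$, and write $Fe_i=\sum_jc_{ij}Re_j$ with $c_{ij}\in W_n(A)$. The left side of the asserted inclusion lies in the $W_n(B)$-span of the $Re_j$. For $w\in W_{n+1}(B)^s$ we have
\[
(R-F)\Big(\sum_iw_ie_i\Big)=\sum_j\psi(w)_j\,Re_j,\qquad\text{where }\psi(w)_j=Rw_j-\sum_ic_{ij}Fw_i .
\]
So it suffices to show that the homomorphism of smooth group schemes $\psi\colon W_{n+1}^s\to W_n^s$ is surjective on $B$-points.

Over the residue field $\kappa$ of $B$, the differential of $F$ is zero. So the differential of $\psi_\kappa$ is that of $R$, which is surjective. Thus $\psi_\kappa$ is smooth, and it is surjective because its target is connected. As $\kappa$ is separably closed, $\psi$ is surjective on $\kappa$-points. By the fiberwise criterion, $\psi$ is smooth along the closed fiber. Hensel's lemma now gives surjectivity on $B$-points.
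\end{proof}

\section{Applications to Milnor $K$-theory and algebraic $K$-theory}\label{K section}

We now combine the previous sections. The first step compares syntomic cohomology with the homotopy fixed points of $F$, and it holds for all rings.

On $\cQ$, the chain map $R-F\colon T_{n+1}(q)\to T_n(q)$ sends $(x_i)$ to $(x_i-f(x_{i+1}))$ in both degrees. So it is termwise surjective, and its kernel is
\[
U_n(q)=\big[\pi_{2q}X_{n+1}\xrightarrow{\ \can-\varphi f\ }\pi_{2q}Y_n\big].
\]
The map $R$ induces the projection $U_{n+1}(q)\to U_n(q)$. By \eqref{XY}, there are compatible termwise surjections $\ZZ_p(q)\to U_n(q)$, with kernels
\[
J_n(q)=\big[I_nD^{\geq q+1}\{q\}\xrightarrow{\ 1-\varphi\ }I_nD\{q\}\big].
\]
We extend $U_n(q)$ and $J_n(q)$ to all rings in the same way as $T_n(q)$.

\begin{proposition}\label{pro-constant}
If $p^n\geq q+2$, then for every ring $A$ the map $J_{n+r}(q)(A)\to J_n(q)(A)$ is zero on $H^*(-;\ZZ/p^r)$.
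\end{proposition}

\begin{proof}
By d\'evissage we may assume $r=1$. It is enough to show that on $\cQ$ the map $J_{n+1}(q)/p\to J_n(q)/p$ factors naturally through an acyclic complex, since such a factorization survives descent and left Kan extension.

The terms of $J_n(q)$ are $p$-torsion free. Put $L_n=I_nD\{q\}/p$. Because the $N^i$ are $p$-torsion free, the groups $L_n^{\geq k}=I_nD^{\geq k}\{q\}/p$ form a complete filtration of $L_n$. Let $u\colon L_{n+1}\to L_n$ be induced by the inclusion $I_{n+1}\subseteq I_n$. By \eqref{I estimate}, the map $u$ raises the filtration by $p^n$.

The divided Frobenius carries $I_nD^{\geq q+1+k}\{q\}$ into $I^kI_{n+1}D\{q\}$. By \eqref{I estimate} again, it induces a map $\bar\varphi\colon L_n^{\geq q+1}\to L_{n+1}$ carrying $L_n^{\geq q+1+k}$ into $L_{n+1}^{\geq k}$. Hence $\bar\varphi u$ is defined on all of $L_{n+1}$, and it raises the filtration by $p^n-q-1\geq1$. So $1-\bar\varphi u$ is bijective. The required factorization is
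\[
J_{n+1}(q)/p\ \subseteq\ \big[L_{n+1}\xrightarrow{1-\bar\varphi u}L_{n+1}\big]\xrightarrow{\ u\ }\big[L_n^{\geq q+1}\xrightarrow{1-u\bar\varphi}L_n\big]=J_n(q)/p .\qedhere
\]
\end{proof}

Call a family of towers \emph{uniformly pro-zero} if for each $n$ there is an $m$ such that, in every member of the family, the map from level $m$ to level $n$ is zero. This property passes to subobjects, quotients and extensions. A complex of towers of sheaves is exact as a complex of pro-sheaves precisely when the stalks of its homology towers are uniformly pro-zero.

\begin{theorem}\label{all degrees}
Let $A$ be noetherian and $F$-finite, and fix $j,q,r$. As $B$ runs through the strict henselizations of $A$ at primes containing $p$, the complexes of towers
\[
0\to H^j(\ZZ_p(q)(B);\ZZ/p^r)\to H^j(T_{n+1}(q)(B);\ZZ/p^r)\xrightarrow{R-F}H^j(T_n(q)(B);\ZZ/p^r)\to0
\]
have uniformly pro-zero homology.
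\end{theorem}

\begin{proof}
Write $M^j_n=H^j(T_n(q)(B);\ZZ/p^r)$. We have exact sequences of towers
\[
0\to\coker\big(R-F\colon M^{j-1}_{n+1}\to M^{j-1}_n\big)\to H^j(U_n(q)(B);\ZZ/p^r)\to\ker\big(R-F\colon M^j_{n+1}\to M^j_n\big)\to0 .
\]
By Proposition~\ref{T properties}(4) and (5), Proposition~\ref{surjectivity} applies to $M^j_\cdot$ for every $j$. So the cokernels of $R-F$ are uniformly pro-zero. By Proposition~\ref{pro-constant}, the map from $H^j(\ZZ_p(q)(B);\ZZ/p^r)$ to the middle term has uniformly pro-zero kernel and cokernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Cover $X$ by finitely many affine schemes, and apply Theorem~\ref{all degrees} with $j=q$. By Theorem~\ref{LM}, Theorem~\ref{thmB}(1) and Lemma~\ref{sifted}, its three terms are the stalks of the three terms in Theorem~\ref{thmA}. It remains to identify the first map with $\dlog$.

The map $\ZZ_p(q)\to T_n(q)$ is the diagonal map into \eqref{T def}. It is the $q$-th graded piece of the filtered ring map $\TC\to\TR^n$, which one obtains by mapping to $Z^n$ the diagram of the same shape with terms $\TC^-$ and $\TP$. So it is multiplicative. It therefore suffices to treat $q=1$ and the universal unit $x\in\ZZ_{(p)}[x^{\pm1}]$. For this ring, $H^1(T_n(1))=\pi_1\TR^n$, as in Proposition~\ref{E is Witt}.

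The class of $x$ in $H^1(\ZZ_p(1))$ is, by its construction \cite[Proposition~7.17]{BMS2}, represented by the cyclotomic trace of $x\in K_1$. The image of this trace in $\pi_1\TR^n$ is $d[x]/[x]$ \cite[Lemma~4.2.3]{GH99}. Both statements hold up to a universal sign, which does not affect exactness.

For the last assertions, take $A=B$. The kernels of $K^M_q(B)/p^r\to W_n\Omega^q_B/p^r$ form a pro-zero tower with injective transition maps, so they vanish for $n\gg0$. The formula for the fixed points follows by applying $\varprojlim$ to the exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\TC^n$ be the fiber of $R-F\colon\TR^{n+1}(B)\to\TR^n(B)$, so that $\TC(B)=\varprojlim\TC^n$. It carries a filtration whose $q$-th step is $(q-1)$-connective and whose graded pieces are $U_n(q)(B)[2q]$. Only finitely many graded pieces, independent of $n$, contribute to a given homotopy group.

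By Proposition~\ref{pro-constant}, the cohomology towers of these pieces modulo $p^r$ are pro-constant. Pro-constant towers are closed under kernels, cokernels and extensions. So $\{\pi_j(\TC^n/p^r)\}_n$ is pro-constant, with value $\TC_j(B;\ZZ/p^r)$. This group is $K_j(B;\ZZ/p^r)$ by \cite[Theorem~6.1]{CMM21}.

The $W_n(B)$-modules $\TR^n_j(B;\ZZ/p^r)$ are finite \cite[Theorem~3.7]{DM17}, so they satisfy Assumption~\ref{tower}. By Proposition~\ref{surjectivity}, the map $1-F$ is pro-surjective on them for every $j$. Hence the long exact sequence for $\TC^\cdot/p^r$ breaks into the asserted short exact sequences.
\end{proof}

\begin{example}
Let $B=W(k)$ with $k$ algebraically closed. Davis's description \cite[Theorem~A and Section~3]{Dav17} gives $W_n\Omega^1_B/p=\prod_{i=1}^{n-1}k\cdot dV^i(1)$, with $F(a\cdot dV^{i+1}(1))=a^p\cdot dV^i(1)$. So the fixed points in the limit form one copy of $k$. This agrees with $B^\times/p=(1+pB)/(1+p^2B)$. Note that $\dlog$ is zero at level one.
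\end{example}

\begin{example}\label{counterexample}
Let $K_0=W(\overline{\FF}_p)[1/p]$ and $B=W(\overline{\FF}_p)[\mu_{p^\infty}]$. This ring is strictly henselian and $F$-finite, and its completion is perfectoid. So $\Prism_B\{1\}/I_n$ is concentrated in degree zero, and Theorem~\ref{thmB}(2) gives $W_n\Omega^1_B/p=0$ for all $n$.

On the other hand, $1+p$ is not a $p$-th power in $B$. Otherwise $K_0((1+p)^{1/p})$ would be a Galois extension of $K_0$ of degree $p$, and so it would contain $K_0(\mu_p)$, which has degree $p-1$. Thus Theorem~\ref{thmA} fails for $B$. Writing $B$ as a union of discrete valuation rings, we also see that the level at which $\dlog$ becomes injective cannot be bounded in terms of $p$, $q$ and $r$.
\end{example}

\section{Applications to $p$-adic vanishing cycles}\label{log section}

We deduce Theorem~\ref{thmD} from Theorem~\ref{thmA} by means of a residue sequence. For a $\ZZ_{(p)}[t]$-algebra $A$, let $W_\cdot\Omega^\bullet_{(A,t)}$ be the initial Witt complex over $A$ with compatible elements $\dlog t$ of degree one satisfying
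\[
[t]\dlog t=d[t],\qquad d\dlog t=0,\qquad F\dlog t=\dlog t .
\]
It is generated as a ring by the image of $W_\cdot\Omega^\bullet_A$ and $\dlog t$ \cite[Section~1.1]{GH06}. Lemma~\ref{sifted} holds for it with the same proof.

\begin{lemma}\label{log polynomial}
If $P$ is a free $\ZZ_{(p)}$-algebra, then $(\omega,a)\mapsto\omega+a\dlog t$ is a bijection
\[
W_n\Omega^q_{P[t]}\oplus W_n\Omega^{q-1}_P\to W_n\Omega^q_{(P[t],t)} .
\]
Moreover $\omega\dlog t$ lies in the first summand if $\omega$ maps to zero under $t\mapsto0$.
\end{lemma}

\begin{proof}
Give the terms in Theorem~\ref{HM}(1) the weight $j/p^s$. A term of positive weight times $\dlog t$ lies in the image of $W_n\Omega^\bullet_{P[t]}$. This follows from
\[
V^s(a[t]^j)\dlog t=V^s(a[t]^{j-1}d[t]),\qquad dV^s(b[t]^j)\dlog t=dV^s(b[t]^{j-1}d[t]),
\]
and $d[t]\dlog t=0$. We obtain surjectivity and the last claim.

Multiplication by $[t]$ raises weights by one, and it is injective on $W_n\Omega^\bullet_{P[t]}$. In integral weights this is clear. In weight $j/p^s$ with $s>0$, put $j'=j+p^s$. Then $[t]V^s(a[t]^j)=V^s(a[t]^{j'})$, and the relation $V^sd=p^sdV^s$ gives
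\[
[t]\,dV^s(b[t]^j)=\frac{j}{j'}\,dV^s(b[t]^{j'})+\frac1{j'}V^s\big((db)[t]^{j'}\big).
\]
So the map is triangular with units on the diagonal.

Now suppose $\omega+a\dlog t=0$. We have $W_n\Omega^\bullet_{P[t^{\pm1}]}=W_n\Omega^\bullet_{P[t]}[1/[t]]$ by \cite[Section~6]{HM04}, and the logarithmic complex maps to this ring. So $[t]\omega+a\,d[t]=0$ in $W_n\Omega^q_{P[t]}$. Comparing terms of weight one gives $a=0$, and then $\omega=0$.
\end{proof}

Let $X$ be as in Theorem~\ref{thmD}. Let $\pi$ be a uniformizer of $\mathcal O_K$ and $k$ its residue field. Let $B$ be the strict henselization of $X$ at a point of the special fiber. The corresponding stalk of $W_n\Omega^q_{(X,M_X)}$ is $W_n\Omega^q_{(B,\pi)}$.

\begin{proposition}\label{residue}
There is an exact sequence, compatible with $R$ and $F$,
\[
W_n\Omega^q_B/p^r\to W_n\Omega^q_{(B,\pi)}/p^r\to W_n\Omega^{q-1}_{B/\pi}/p^r\to0,
\]
in which the second map sends $\omega\dlog\pi$ to the reduction of $\omega$. The kernel of the first map is killed by $R^r$.
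\end{proposition}

\begin{proof}
Let $A$ be any $\ZZ_{(p)}[t]$-algebra in which $t$ is a non-zero-divisor, and let $P_\bullet$ be a simplicial resolution of $A$ by free $\ZZ_{(p)}[t]$-algebras. Then $P_\bullet/t$ is a free resolution of $A/t$. Lemma~\ref{log polynomial} gives a short exact sequence of simplicial $W_n(P_\bullet)$-modules
\[
0\to W_n\Omega^q_{P_\bullet}\to W_n\Omega^q_{(P_\bullet,t)}\to W_n\Omega^{q-1}_{P_\bullet/t}\to0,
\]
which splits additively in each degree. Reduce it modulo $p^r$ and take homotopy groups. This gives the exact sequence of the proposition for $A$. It also shows that the kernel of the first map is the image of $\Pi^{q-1}_n(A/t)$, where
\[
\Pi^j_n(A/t)=\pi_1\big(W_n\Omega^j_{P_\bullet/t}/p^r\big).
\]
The complexes $T_n(j)$ lie in degrees at most $j$. So Theorem~\ref{thmB}(1) and the spectral sequence of a simplicial object give a natural $W_n(A)$-linear surjection
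\begin{equation}\label{Pi}
H^{j-1}\big(T_n(j)(A/t);\ZZ/p^r\big)\twoheadrightarrow\Pi^j_n(A/t).
\end{equation}

The ring $B$ is a filtered colimit of \'etale algebras over some $A=\mathcal O_K[x_1,\ldots,x_d]$. By \eqref{Pi} and Proposition~\ref{T properties}(5), the kernel for $B$ is generated as a $W_n(B)$-module by the image of the kernel for $A$. So it suffices to show that $R^r$ kills $\Pi^j_n(k[x_1,\ldots,x_d])$. Adjoin the variables $x_i$ to a resolution of $\mathcal O_K$. Theorem~\ref{HM}(1) then expresses this group, compatibly with $R$, as a direct sum of groups $\Pi^i_m(k)$.

Since $k$ is perfect, each $N^a(k)$ is concentrated in degree zero. By Proposition~\ref{T properties}(1), the complex $T_m(i)(k)$ lies in degrees $0$ and $1$. Hence $\Fil^i\TR^m(k)=\tau_{\geq2i-1}\TR^m(k)$. By \cite[Theorem~5.5]{HM97}, we have $\pi_*\TR^m(k)=W_m(k)[\sigma_m]$, with $\sigma_m$ of degree two and $R\sigma_m$ divisible by $p$. So $T_m(i)(k)=W_m(k)\sigma_m^i$, in degree zero.

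By \eqref{Pi}, the group $\Pi^i_m(k)$ is therefore a quotient of $W_m(k)[p^r]$ for $i=0$, a quotient of $W_m(k)\sigma_m/p^r$ for $i=1$, and zero for $i\geq2$. In each case $R^r$ kills it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By \cite[Theorem~1.3, Remark~1.8 and Lemma~1.11]{LM23}, the Galois symbol identifies $K^M_q(B[1/p])/p^r$ with the stalk $H^q(B[1/p],\mu_{p^r}^{\otimes q})$, and there is an exact sequence
\[
0\to K^M_q(B)/p^r\to K^M_q(B[1/p])/p^r\to K^M_{q-1}(B/\pi)/p^r\to0,
\]
whose last map sends $\{a_1,\ldots,a_{q-1},\pi\}$ to $\{\bar a_1,\ldots,\bar a_{q-1}\}$. The Steinberg relation holds in the logarithmic de\thinspace Rham-Witt complex, by Costeanu's appendix to \cite{GH06}. So $\dlog$ maps this sequence to the Frobenius-fixed part of the sequence in Proposition~\ref{residue}.

The sequence in Proposition~\ref{residue} is short exact up to uniformly pro-zero towers. Apply Theorem~\ref{thmA} to $X$ in degree $q$, and to its special fiber in degree $q-1$. It shows that $1-F$ is pro-surjective on the two outer terms, with kernels $K^M_q(B)/p^r$ and $K^M_{q-1}(B/\pi)/p^r$. By the snake lemma and the five lemma, $1-F$ is pro-surjective on the middle term, with kernel $K^M_q(B[1/p])/p^r$. All of these statements are uniform in $B$, which proves the theorem.
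\end{proof}

\end{document}
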